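# Ovchinnikov's theorem from dyadic level sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Ovchinnikov's interpolation theorem in the general form due to Peetre: arbitrary measure spaces, weights and Banach fibres, and an arbitrary pseudo-concave parameter. The proof consists of an average over signs, a partition of the half-line, and two geometric series. It uses neither Grothendieck's inequality nor Janson's recursively constructed sequence, and degenerate parameters need no separate treatment.

## 1. The theorem and its earlier proofs

Let $(W,\mu)$ and $(Z,\nu)$ be measure spaces carrying real or complex Banach bundles $D$ and $E$, as in [P, §2.4]. Write $|x|$ for the pointwise norm of a section $x$. We use only that measurable sections form a vector space, have measurable pointwise norms, and can be multiplied by indicators of measurable sets. The reader may think of scalar functions throughout.

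Given positive measurable weights $w_0,w_1$ on $W$ and $z_0,z_1$ on $Z$, let $X_i=L^\infty(w_iD)$ and $Y_i=L^1(z_iE)$, with norms
$$
\|x\|_{X_i}=\operatorname*{ess\,sup}_W\, w_i|x|,\qquad \|y\|_{Y_i}=\int_Z z_i|y|\,d\nu\qquad(i=0,1).
$$
Put
$$
s=w_0/w_1,\qquad t=z_0/z_1 .
$$
A function $\rho:(0,\infty)\to(0,\infty)$ is *quasi-concave* if $\rho(r)$ is nondecreasing and $\rho(r)/r$ is nonincreasing.

**Theorem (Ovchinnikov, Peetre).** *Let $T:X_0+X_1\to Y_0+Y_1$ be linear, with $\|T\|_{X_i\to Y_i}\le M_i$ for $i=0,1$. For every quasi-concave $\rho$, the operator $T$ maps $L^\infty\big(\frac{w_0}{\rho(s)}D\big)$ into $L^1\big(\frac{z_0}{\rho(t)}E\big)$, and*
$$
\int_Z\frac{z_0\,|Tx|}{\rho(t)}\,d\nu\;\le\;8\,(M_0+M_1)\,\operatorname*{ess\,sup}_W\frac{w_0\,|x|}{\rho(s)} .
$$

A *pseudo-concave* function is one that is equivalent, up to constant factors, to a quasi-concave function. It defines the same spaces, so the theorem holds for it with a different constant.

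This is therefore the full theorem of [P, §2.4 and §5]. Counting measures give the theorem of [P, §2.3], and scalar sequences give Ovchinnikov's original result. We follow the weight convention of [P, §½.3 and §5], under which $\rho(r)=r$ gives the weight $w_1$. The ratio is printed upside down in some other places in [P].

### Earlier proofs

- **Ovchinnikov** [O1] proved the scalar theorem using Grothendieck's inequality.

- **Gustavsson** [G] gave a proof based on Khintchine's inequality for the restricted class $\mathcal P^{+-}$ of parameters, whose dilation indices lie strictly between $0$ and $1$ (see [P, §0.1]).

- **Janson** [J] gave an elementary proof for general $\rho$. He constructs a sequence adapted to $\rho$ by the recursion
$$
\min\left(\frac{\rho(\tau_{l+1})}{\rho(\tau_l)},\ \frac{\tau_{l+1}\,\rho(\tau_l)}{\tau_l\,\rho(\tau_{l+1})}\right)=2,
$$
transfers the problem to sequence spaces built on $(\tau_l)$, and estimates the resulting matrix diagonal by diagonal. Such sequences go back to Oskolkov (see [O2]).

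- **Peetre** [P] obtained the version above in two ways. One combines partial retracts (§2) with a nuclearity argument based on Grothendieck's theorem (§4.3). The other (§5) follows Janson through four lemmas, using the relative Calderón property of weighted $L^\infty$ couples and the Hahn–Banach theorem for the transfer. If $\rho(r)$ or $r/\rho(r)$ does not have range $(0,\infty)$, this second proof needs one-sided versions of the lemmas, whose details are omitted.

- **Brudnyi and Krugljak** [BK, Theorem 4.3.11], followed by **Raynaud and Tradacete** [RT], prove a version for lattices. As presented in [RT], the argument cuts $x$ along an adapted sequence and dominates the images of the pieces by two maximal functions. For Banach lattices, these are bounded using Krivine's form of Grothendieck's inequality. Parameters with $\rho(0+)>0$ or $\lim_{r\to\infty}\rho(r)/r>0$ are treated separately.

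### What is new

The contribution is the proof. To my knowledge, every earlier proof for general $\rho$ uses Grothendieck's inequality or an adapted sequence. We replace these by the explicit partition (3) below, made from the dyadic level sets of $\rho(r)$ and $\rho(r)/r$. One argument then covers every $\rho$. It works directly in the given spaces, with no transfer to sequence spaces, no duality, and no result from interpolation theory.

Two ingredients are borrowed. Domination by two maximal functions is the scheme of [BK, RT]. Averaging over signs is a standard device; compare [LT, Proposition 1.c.8] and Janson's diagonal lemma [P, §5, Lemma 1].

## 2. The proof

**Lemma.** *If $(f_l)$ is a countable family of disjointly supported elements of the unit ball of $X_i$, then*
$$\int_Z z_i\,\sup_l|Tf_l|\,d\nu\le M_i .$$

*Proof.* By monotone convergence we may assume that the family is finite. For each choice of signs $\varepsilon_l=\pm1$, the sum $f_\varepsilon=\sum_l\varepsilon_lf_l$ lies in the unit ball of $X_i$. Averaging over all choices gives $Tf_l=\operatorname{Ave}_\varepsilon\varepsilon_l\,Tf_\varepsilon$. Hence $\max_l|Tf_l|\le\operatorname{Ave}_\varepsilon|Tf_\varepsilon|$ almost everywhere. Multiply by $z_i$ and integrate. ∎

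*Proof of the theorem.* Normalize $x$ so that $w_0|x|\le\rho(s)$, or equivalently $w_1|x|\le\rho(s)/s$.

**Step 1: two majorants.** For $m,n\in\mathbb Z$ consider the intervals, possibly empty,
$$
A_m=\{r>0:\ 2^{m-1}<\rho(r)\le2^m\},\qquad B_n=\{r>0:\ 2^{n-1}<\rho(r)/r\le2^n\}.
$$
For a Borel set $I\subset(0,\infty)$ write $x_I=\mathbf 1_{\{s\in I\}}\,x$. By the normalization,
$$
\|x_I\|_{X_0}\le2^m\ \text{ if } I\subset A_m,\qquad \|x_I\|_{X_1}\le2^n\ \text{ if } I\subset B_n. \tag{1}
$$
Define functions on $Z$ by
$$
\begin{aligned}
G_0&=\sup_m\,2^{-m}|Tx_{A_m}|+\sup_{m,n}\,2^{-m}|Tx_{A_m\cap B_n}|,\\
G_1&=\sup_n\,2^{-n}|Tx_{B_n}|+\sup_{m,n}\,2^{-n}|Tx_{A_m\cap B_n}|.
\end{aligned}
$$
Each of the families $(A_m)$, $(B_n)$ and $(A_m\cap B_n)$ consists of disjoint sets. By (1), the lemma applies to each of the four suprema, so
$$
\int_Z z_iG_i\,d\nu\le2M_i\qquad(i=0,1). \tag{2}
$$

**Step 2: a partition.** Fix $r>0$, and let $j,k$ be the indices with $r\in A_j\cap B_k$. We claim that the sets
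$$
P_j=A_j,\qquad P_m=A_m\setminus B_k\quad(m<j),\qquad Q_n=B_n\setminus A_j\quad(n\le k) \tag{3}
$$
partition $(0,\infty)$.

The sets $P_j$ and $Q_k$ partition $A_j\cup B_k$, and the other sets do not meet $A_j\cup B_k$. A point $u\notin A_j\cup B_k$ lies in a unique $A_m\cap B_n$, with $m\ne j$ and $n\ne k$. By quasi-concavity:

- If $u<r$, then $m<j$ and $n>k$, so $u$ lies in $P_m$ and in no other set of (3).
- If $u>r$, then $m>j$ and $n<k$, so $u$ lies in $Q_n$ and in no other set of (3).

This proves the claim.

**Step 3: two geometric series.** By Step 2,
$$
x=\sum_{m\le j}x_{P_m}+\sum_{n\le k}x_{Q_n}.
$$
By (1), the first series converges absolutely in $X_0$ and the second in $X_1$. So $x\in X_0+X_1$, and we may apply $T$ term by term. The resulting series converge absolutely in $Y_0$ and $Y_1$ respectively, and hence almost everywhere.

Since $x_{A\setminus B}=x_A-x_{A\cap B}$, the definitions of $G_0$ and $G_1$ give
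$$
|Tx_{P_m}|\le2^mG_0,\qquad |Tx_{Q_n}|\le2^nG_1 .
$$
Summing, we obtain
$$
|Tx|\;\le\;2^{j+1}G_0+2^{k+1}G_1\;\le\;4\rho(r)\Big(G_0+\frac{G_1}{r}\Big)\qquad\text{a.e.} \tag{4}
$$
The exceptional set depends only on the pair $(j,k)$, and there are countably many pairs. Thus (4) holds for all $r>0$ at once, outside a single null set. At each remaining point of $Z$, take $r$ to be the value of $t=z_0/z_1$ there. This gives
$$
\frac{z_0\,|Tx|}{\rho(t)}\le4\,(z_0G_0+z_1G_1).
$$
Integrate and use (2). ∎

## 3. Why no adapted sequence is needed

Suppose one cuts $x$ along the ordinary dyadic intervals $2^l\le s<2^{l+1}$ and applies the lemma. To finish, one needs
$$
\sum_l\rho(2^l)\min(1,2^{-l}r)\le C\rho(r).
$$
This fails when $\rho(r)$ or $\rho(r)/r$ stays nearly constant over many dyadic intervals, as happens for $\rho(r)=\log(1+r)$. An adapted sequence repairs the failure by producing one partition that works for all $r$.

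The proof above lets the partition depend on $r$. This costs little, because every piece in (3) is a member, or a difference of two members, of three fixed disjoint families. The majorants $G_0,G_1$ are therefore independent of $r$. Each level set contributes at most one piece, so the sums are geometric.

If $\rho(r)$ or $\rho(r)/r$ is bounded above or away from zero, some level sets are empty, which changes nothing. Also, $T$ is applied only to norm-convergent series, so it need not be given by a matrix or a kernel.

## 4. Condition (O) and the nuclear form

Peetre also formulates the result through his condition (O) and through nuclear operators, and shows that these formulations are equivalent [P, §§3.2, 4.2]. For completeness we derive both for the couples above. The deductions are standard and follow [P].

As usual, put
$$
K(r,x)=\inf_{x=x_0+x_1}\big(\|x_0\|_{X_0}+r\|x_1\|_{X_1}\big),\qquad J(r,y)=\max\big(\|y\|_{Y_0},\,r\|y\|_{Y_1}\big).
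$$

**Corollary.** *Let $T$ be as in the theorem, let $0\ne x\in X_0+X_1$ and $\lambda>1$, and put $C=8\lambda(M_0+M_1)$.*

*(a) There are $y_j\in Y_0\cap Y_1$ such that $Tx=\sum_{j\in\mathbb Z}y_j$ in $Y_0+Y_1$ and*
$$
\sum_j\frac{J(\lambda^j,y_j)}{K(\lambda^j,x)}\le C .
$$

*(b) There are functionals $\ell_j\in(X_0+X_1)'$ such that*
$$
\sum_j\max_{i=0,1}\|\ell_j\|_{X_i'}\|y_j\|_{Y_i}\le C,
$$
*and the nuclear operator $N=\sum_j\ell_j(\cdot)\,y_j$ satisfies $Nx=Tx$.*

*Proof.* (a) For each $r>0$, the triangle inequality gives $\min(w_0,rw_1)|x|\le K(r,x)$ almost everywhere. Using rational $r$ and continuity, this holds for all $r$ outside one null set. Taking $r=s$ gives $w_0|x|\le K(s,x)$. The theorem, with the quasi-concave function $\rho=K(\cdot,x)$, now yields
$$
\int_Z\frac{z_0|Tx|}{K(t,x)}\,d\nu\le8(M_0+M_1).
$$
Let $Z_j=\{\lambda^j\le t<\lambda^{j+1}\}$ and $y_j=\mathbf 1_{Z_j}Tx$. Then $\sum_jy_j=Tx$ in $Y_0+Y_1$ by dominated convergence. On $Z_j$ we have $\lambda^jz_1\le z_0$ and $K(t,x)\le\lambda K(\lambda^j,x)$. Therefore
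$$
\frac{J(\lambda^j,y_j)}{K(\lambda^j,x)}=\frac{\|y_j\|_{Y_0}}{K(\lambda^j,x)}\le\lambda\int_{Z_j}\frac{z_0|Tx|}{K(t,x)}\,d\nu .
$$
Sum over $j$.

(b) By Hahn–Banach, choose $\ell_j$ with $\ell_j(x)=1$ and $|\ell_j(f)|\le K(\lambda^j,f)/K(\lambda^j,x)$ for all $f\in X_0+X_1$. Then $\|\ell_j\|_{X_i'}\le\lambda^{ij}/K(\lambda^j,x)$ for $i=0,1$, and (b) follows from (a). ∎

Finally, let $\mathcal A,\mathcal B$ be sequence spaces satisfying Peetre's multiplier condition: if $a\in\mathcal A$ and $\sum_j|b_j/a_j|<\infty$, then $b\in\mathcal B$. Every pair of relative interpolation spaces for $(\ell^\infty,\ell^\infty(\lambda^{-j}))$ and $(\ell^1,\ell^1(\lambda^{-j}))$ satisfies it, because multiplication by $(b_j/a_j)$ maps the first couple into the second. By (a),
$$
\big(K(\lambda^j,x)\big)_j\in\mathcal A\quad\Longrightarrow\quad\big(J(\lambda^j,y_j)\big)_j\in\mathcal B .
$$
Thus $T$ maps $K^{\mathcal A}(X_0,X_1)$ into $J^{\mathcal B}(Y_0,Y_1)$, which is condition (O).
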